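\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\KLT}{K_{\mathrm{LT}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The NLS system beyond finite energy]{Global well-posedness of the NLS system for infinitely many fermions beyond finite energy}
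\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the NLS system for infinitely many fermions in dimensions $d=2,3$ is globally well-posed for large initial states that converge to the Fermi sea at spatial infinity, with no assumption on the rate of convergence. Up to a bounded regular part, the state only has to be of trace class with $s>\frac12$ derivatives. In three dimensions this is the scaling exponent, and the problem is ill-posed below it. In two dimensions we also allow attractive interactions, up to the strength given by the Lieb--Thirring constant. This extends the theorem of Chen, Hong and Pavlovi\'c, which requires finite relative energy and a repulsive interaction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the mean field approximation, fermions in $\R^d$ with a contact interaction of strength $g$ are described by the coupled equations
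\[
i\partial_tu_j=(-\Delta+g\rho)u_j,\qquad \rho=\sum_j|u_j|^2 .
\]
The interaction is repulsive for $g>0$ and attractive for $g<0$. In terms of the density matrix $\gamma=\sum_j|u_j\ra\la u_j|$ and its density $\rho_\gamma=\rho$, the system reads
\begin{equation}\label{NLS}
i\partial_t\gamma=[-\Delta+g\rho_\gamma,\gamma],\qquad\gamma(0)=\gamma_0 .
\end{equation}
The Pauli principle is the condition $0\le\gamma\le1$. A Fourier multiplier $\gamma_f=f(-i\nabla)$ with $0\le f\in L^1$ has the constant density $\rho_f=(2\pi)^{-d}\int f$, so it is a stationary state with infinitely many particles. The main example is the Fermi sea $\Pi=\mathbf 1_{(-\Delta\le1)}$.

The Cauchy problem near such states was first studied by Lewin and Sabin \cite{LS1}, for bounded integrable pair potentials. They obtained local solutions for perturbations in Schatten classes, and global solutions for perturbations of finite relative energy or entropy. Chen, Hong and Pavlovi\'c \cite{CHP1} reached the contact interaction. They proved that, for $d=2,3$ and $g=1$, equation \eqref{NLS} is globally well-posed when $\gamma_0-\Pi$ has finite relative energy. Hadama and Hong \cite{HH} proved the analogue at positive temperature for $d=3$. Small perturbations of linearly stable states have been treated by dispersive methods \cite{LS2,CHP2,CdS,Ha,BHS}, down to the scaling regularity.

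To our knowledge, the earlier large data theorems for \eqref{NLS} at positive density in $d=2,3$ all rest on a finite and coercive relative energy or free energy. In \cite{CHP1} this imposes three restrictions. The high frequencies must have one derivative in the trace class sense, the density must approach its limit in $L^2$, and the interaction must be repulsive. In this paper we relax all three.
\begin{itemize}
\item One derivative is replaced by any $s>\frac12$. For $d=3$ the number $\frac12$ cannot be lowered.
\item No rate of decay is required. In particular, sufficiently regular perturbations in any Schatten class give global solutions, whatever their size.
\item For $d=2$, every coupling above $-2\KLT$ is allowed, where $\KLT$ is the Lieb--Thirring constant.
\end{itemize}
The proof uses neither an entropy nor the linear stability of the reference state. It therefore applies to any $\gamma_f$ with enough decay in $\xi$, including the Fermi--Dirac states.

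The closest results on low regularity concern a single function. For the defocusing cubic equation on $\R^3$ with data in $H^s$, global existence was proved for $s>\frac{11}{13}$ in \cite{Bo}, for $s>\frac45$ in \cite{CKSTT} and for $s>\frac57$ in \cite{Do1}. Recently Su and Zhao \cite{SZ} reached every $s>\frac12$, combining the $I$-method with an induction on frequency. That threshold for the scalar equation is theirs, and Section \ref{sec:smoothing} below is also an induction on frequency. We do not use their theorem, which concerns decaying solutions. With a nonzero constant background, Pecher \cite{Pe} treated the Gross--Pitaevskii equation on $\R^3$ for $s>\frac56$.

Several other ideas are borrowed. Factoring $\gamma$ through a function with values in a Hilbert space goes back to de Suzzoni \cite{dS}. Gronwall estimates for an energy relative to a background appear in \cite{Ga}, and for slowly decaying scalar data in \cite{Sc,Kl}. The almost conservation of a truncated energy is the principle of the $I$-method \cite{CKSTT}. Our smoothing estimate is a bilinear virial identity of the type introduced by Planchon and Vega \cite{PV}, see also \cite{IT,Wa}, with the energy density as the weight. Estimates for high frequencies on long time intervals originate in the work of Dodson \cite{Do2}.

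\section{Statement of the main result}

\subsection{Notation}

Throughout, $d\in\{2,3\}$ and $\Lambda=\la\nabla\ra$. The Schatten classes are denoted by $\Sch^\alpha$, and $\mathcal H^{m,\alpha}$ is the space of operators $Q$ with $\Lambda^mQ\Lambda^m\in\Sch^\alpha$. Translation by $y\in\R^d$ is written $\mathsf T_y$. We let $\KLT>0$ be the best constant in the Lieb--Thirring inequality \cite{LT}
\begin{equation}\label{LT}
\Tr(-\Delta\gamma)\ge\KLT\int_{\R^2}\rho_\gamma^2,\qquad 0\le\gamma\le1\ \text{ on }L^2(\R^2).
\end{equation}

We identify a bounded operator $u:\ell^2\to L^2(\R^d)$ with the sequence $(u_j)$ of images of the basis vectors. Then $uu^*=\sum_j|u_j\ra\la u_j|$. The function $|u|^2=\sum_j|u_j|^2$ depends only on $uu^*$, and it is the density of $uu^*$. Lebesgue and Sobolev norms of $u$ are those of an $\ell^2$-valued function, so that $\|u\|_{H^s}=\|\Lambda^su\|_{\Sch^2}$. We use the real inner product $u\cdot v=\operatorname{Re}\sum_ju_j\overline{v_j}$, for which $u\cdot iu=0$.

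Fix a radial function $\chi\in C_c^\infty(\{|x|\le2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. The letters $L,M,N$ denote powers of two. We put $P_{\le L}=\chi(-i\nabla/L)$, $P_M=P_{\le M}-P_{\le M/2}$ and $Z_{>L}=Z-P_{\le L}Z$. For $r>d$ we use the norms
\[
\|Y\|_{\cY^r}=\|\Lambda^rY\|_{\Op},\qquad \|V\|_{H^r_\ul}=\sup_y\|(\mathsf T_y\chi)V\|_{H^r}.
\]
Since $r>\frac d2+1$ and $|Y(x)|=\sup_{\|c\|_{\ell^2}=1}|(Yc)(x)|$, both norms control the $W^{1,\infty}$ norm. Multiplication by $V\in H^r_\ul$ is bounded on $H^r$, because $H^r$ is an algebra and its norm can be localized by a partition of unity.

\subsubsection*{\bf The space of initial data}
Let $\frac12<s\le1$ and $r>d$, and let $0\le f(\xi)\lesssim\la\xi\ra^{-2r}$. We consider operators $\gamma_0$ with the following two properties.
\begin{itemize}
\item[(H1)] There are $C>0$ and a nonnegative $\Gamma\in\mathcal H^{s,1}$ such that $0\le\gamma_0\le\Gamma+C\Lambda^{-2r}$.
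\item[(H2)] For every $\psi\in L^2$, $\la\mathsf T_y\psi,(\gamma_0-\gamma_f)\mathsf T_y\psi\ra\to0$ as $|y|\to\infty$.
\end{itemize}
The first is a regularity condition and involves no decay. The second only says that $\gamma_0$ tends weakly to $\gamma_f$ at infinity. It holds whenever $\gamma_0-\gamma_f$ is compact.

To compare with \cite{CHP1}, let $\omega_s=|\Delta+1|^{1/2}\Lambda^{s-1}$. For $Q=\gamma-\Pi$ with $0\le\gamma\le1$, put
\[
\cN_s(Q)=\|\omega_s(1-\Pi)\gamma^{1/2}\|_{\Sch^2}^2+\|\omega_s\Pi(1-\gamma)^{1/2}\|_{\Sch^2}^2 ,
\]
and let $\cK^s$ be the set of those $Q$ for which this is finite. Then $\cN_1$ is the relative kinetic energy, and $\cK^1$ is the space of initial data of \cite{CHP1}.

\subsubsection*{\bf The solution space}
Let $I\ni0$ be a bounded interval. For a real potential $V\in L^\infty_{t,x}+L^2_tL^3_x$, the equation $i\partial_t\psi=(-\Delta+V)\psi$ has a unitary propagator $U_V(t,t')$, which maps $L^2$ to $L^4_tL^3_x$ \cite{Ya}. We write $U_V(t)=U_V(t,0)$. A \emph{solution} of \eqref{NLS} on $I$ is a family
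\[
\gamma(t)=U_V(t)\gamma_0U_V(t)^*,\qquad V=g(\rho_\gamma-\rho_f),
\]
such that
\begin{equation}\label{class}
\rho_\gamma\in L^\infty(I;H^{r_0}_\ul)+L^2(I;L^2\cap L^3)\qquad\text{for some }r_0>d .
\end{equation}
The densities of the solutions constructed in \cite{CHP1} belong to this class.

\subsection{The main result and a description of the proof}

\begin{theorem}[Global well-posedness]\label{main}
Let $d=2,3$, $\frac12<s\le1$ and $r>d$, and let $\gamma_0$ satisfy \textup{(H1)} and \textup{(H2)}. Assume that either
\[
g>0,\qquad\text{or}\qquad d=2,\quad-2\KLT<g<0,\quad\gamma_0\le1 .
\]
Then \eqref{NLS} has a unique global solution.

Moreover, $\gamma_0=u_0u_0^*$ for some $u_0\in\cY^r+H^s$. For every $T>0$ and $d<r'<r$ we have $\gamma(t)=u(t)u(t)^*$ with
\[
u\in L^\infty([-T,T];\cY^{r'})+C([-T,T];H^s),
\]
and the solution map $u_0\mapsto u$ is defined and Lipschitz on a neighborhood of $u_0$ in $\cY^{r'}+H^s$.
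\end{theorem}

We record two cases in which the reference state is the Fermi sea.

\begin{corollary}\label{cor}
Let $d$ and $g$ be as in Theorem \ref{main}, and let $\gamma_0=\Pi+Q_0$ with $0\le\gamma_0\le1$. Then \eqref{NLS} has a unique global solution $\Pi+Q(t)$ in each of the following cases.
\begin{itemize}
\item[$(i)$] $Q_0\in\cK^s$ with $\frac12<s\le1$. In this case $Q(t)\in\cK^s$, and $\sup_{|t|\le T}\cN_s(Q(t))$ is bounded in terms of $T$ and $\cN_s(Q_0)$.
\item[$(ii)$] $Q_0\in\mathcal H^{m,\alpha}$ with $1\le\alpha<\infty$ and $m>d-\frac{2d-1}{2\alpha}$; or $Q_0$ is compact and $\Lambda^mQ_0\Lambda^m$ is bounded for some $m>d$.
\end{itemize}
\end{corollary}

The data and coupling of \cite{CHP1} correspond to $s=1$ and $g=1$ in $(i)$. In three dimensions, the bound in $(i)$ fails below $s=\frac12$, even for small data.

\begin{proposition}[Ill-posedness below scaling]\label{ill}
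Let $d=3$, $g>0$ and $0<s<\frac12$. For every $\varepsilon>0$ there are $Q_0\in\cK^1$ of rank one and $t\in(0,\varepsilon)$ such that $\|Q_0\|_\Op+\cN_s(Q_0)<\varepsilon$ and $\cN_s(Q(t))>1/\varepsilon$.
\end{proposition}

\begin{remark}
Theorem \ref{main} includes $f=0$, and in that case the constant $2\KLT$ is optimal. Indeed, for $g<-2\KLT$ there is a state $0\le\gamma_0\le1$ of finite rank, with Schwartz eigenfunctions, whose energy $\Tr(-\Delta\gamma_0)+\frac g2\int\rho_{\gamma_0}^2$ is negative. The virial argument \cite{Gl} then gives blow-up. We do not prove blow-up in the presence of the Fermi sea.
\end{remark}

\begin{remark}
The natural conjecture for $g>0$ is global well-posedness down to the scaling exponent $s=\frac d2-1$. We do not reach the endpoint $s=\frac12$ for $d=3$, nor the range $0\le s\le\frac12$ for $d=2$. We do not expect the condition $r>d$ to be optimal, and hence neither the range in Corollary \ref{cor}$(ii)$ for $\alpha>1$.
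\end{remark}

The proof has four steps.

\medskip
{\bf Step 1.} We factor $\gamma_0=u_0u_0^*$ with $u_0=Y_0+Z_0\in\cY^r+H^s$. Far from the origin, the density of the free evolution of $Y_0$ is close to $\rho_f$. In Section \ref{sec:background} we use this to construct, on any given time interval, a bounded background $Y$ that solves the system up to a compactly supported error in the potential. All the slow decay is contained in $Y$.

\medskip
{\bf Step 2.} The remainder $Z=u-Y$ solves a cubic equation in $H^s(\R^d;\ell^2)$. Section \ref{sec:local} contains its local theory and the proof of uniqueness.

\medskip
{\bf Step 3.} The energy of $P_{\le N}Z$ is initially $O(N^{2-2s})$, which is much smaller than $N$ because $s>\frac12$. In Section \ref{sec:energy} we show that its density satisfies a local conservation law, up to a Gronwall term and an error that is quadratic in the high frequencies. For $g<0$, the Pauli principle makes this density positive after averaging.

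\medskip
{\bf Step 4.} A free wave of much higher frequency travels faster than this energy and meets each part of it only once. This gives a smoothing estimate, which in turn controls the error in Step 3. In Section \ref{sec:smoothing} we alternate between the two estimates. Each round multiplies the frequency by a constant and the length of the time interval by a power of $N$. After finitely many rounds we obtain the a priori bound that proves the theorem in Section \ref{sec:proof}.

\medskip
We consider positive times only. The argument for negative times is the same.

\section{Construction of the background}\label{sec:background}

\begin{lemma}[Estimates for densities]\label{density}
Let $r>d$ and $Y,Y'\in\cY^r$.
\begin{itemize}
\item[$(i)$] $\|Y\cdot Y'\|_{H^r_\ul}\lesssim\|Y\|_{\cY^r}\|Y'\|_{\cY^r}$.
\item[$(ii)$] $\|(\Delta P_{\le L}Y)\cdot z\|_{L^2}\lesssim\|Y\|_{\cY^r}\|z\|_{H^1}$, uniformly in $L$.
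\end{itemize}
\end{lemma}

\begin{proof}
If $G=uv^*$, then $u\cdot v$ is the real part of the diagonal $\rho_G$ of the kernel of $G$. We have $\widehat{\rho_G}(\xi)=c\int\widehat G(\xi+\eta,\eta)\,d\eta$, where $\widehat G$ is the kernel in Fourier variables. The Cauchy--Schwarz inequality in $\eta$ gives
\begin{equation}\label{diag}
\|\rho_G\|_{L^2}\lesssim\|\Lambda G\Lambda^{r-2}\|_{\Sch^2},\qquad
\|\rho_G\|_{H^r}\lesssim\|\Lambda^rG\Lambda^b\|_{\Sch^2}+\|\Lambda^bG\Lambda^r\|_{\Sch^2}\quad(b>\tfrac d2).
\end{equation}
For the first bound we used $\int\la\xi+\eta\ra^{-2}\la\eta\ra^{-2(r-2)}d\eta\le\int\la\eta\ra^{-2(r-1)}d\eta<\infty$, which follows from H\"older's inequality. For the second we used $\la\xi\ra^r\lesssim\la\xi+\eta\ra^r+\la\eta\ra^r$.

The first bound with $G=z(\Delta P_{\le L}Y)^*$ is $(ii)$. For $(i)$, choose $\frac d2<b<r-\frac d2$. Then $\Lambda^r\chi\Lambda^{-r}$ is bounded, and $\Lambda^b\chi\Lambda^{-r}$ is Hilbert--Schmidt, as its kernel $c\la\xi\ra^b\widehat\chi(\xi-\eta)\la\eta\ra^{-r}$ is square integrable. We apply the second bound to $G=(\chi Y)(\chi Y')^*$, and then to the translates of $\chi$.
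\end{proof}

\begin{lemma}[Factorization]\label{factor}
If $\gamma_0$ satisfies \textup{(H1)}, then $\gamma_0=u_0u_0^*$ with $u_0=Y_0+Z_0$, $Y_0\in\cY^r$ and $Z_0\in H^s$. If $\gamma_0$ also satisfies \textup{(H2)}, then so does $Y_0Y_0^*$.
\end{lemma}

\begin{proof}
Let $G=(\Gamma^{1/2},C^{1/2}\Lambda^{-r}):L^2\oplus L^2\to L^2$, so that $\gamma_0\le GG^*$. By Douglas' lemma \cite{Dg}, this inequality implies that $\gamma_0^{1/2}$ is the product of $G$ and a contraction. Thus
\[
\gamma_0^{1/2}=\Gamma^{1/2}C_1+C^{1/2}\Lambda^{-r}C_2,\qquad\|C_1\|_\Op,\|C_2\|_\Op\le1 .
\]
After identifying the domain with $\ell^2$, the two terms are $Z_0$ and $Y_0$. Since $Z_0$ is compact, so is $\gamma_0-Y_0Y_0^*$, and the last assertion follows.
\end{proof}

We call $(Y,\sigma,\sigma_0)$ a \emph{background} on $[0,T]$, with exponent $r>d$ and bound $A\ge1$, if $\sigma,\sigma_0$ are real and
\begin{gather}
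Y(t)=U_{g\sigma}(t)Y(0),\qquad|Y|^2-\rho_f=\sigma+\sigma_0,\label{B1}\\
\sup_{0\le t\le T}\Big\{\|Y\|_{\cY^r}+\|\sigma\|_{H^r_\ul}+\|\sigma_0\|_{H^1\cap W^{1,\infty}}+\|\partial_t\sigma_0\|_{L^2}\Big\}\le A.\label{B2}
\end{gather}

\begin{proposition}[Existence of a background]\label{background}
Let $d<r'<r$ and $T>0$. Suppose that $Y_0\in\cY^r$ and that $Y_0Y_0^*$ satisfies \textup{(H2)}. Then there is a background on $[0,T]$ with exponent $r'$ and $Y(0)=Y_0$. With the same $\sigma_0$, such a background exists for all initial values in a $\cY^{r'}$-neighborhood of $Y_0$, and $(Y,\sigma)$ depends on the initial value in a Lipschitz way.
\end{proposition}

\begin{proof}
We first choose $\sigma_0$. Let $\varrho=|e^{it\Delta}Y_0|^2-\rho_f$ and $G=\Lambda^r(Y_0Y_0^*-\gamma_f)\Lambda^r$. The operator $G$ is bounded. By (H2), $\la\mathsf T_y\psi,G\mathsf T_y\psi\ra\to0$ as $|y|\to\infty$ for Schwartz functions $\psi$, and hence uniformly for $\psi$ in a compact subset of $L^2$. Now
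\[
\varrho(t,y)=\la\mathsf T_y\psi_t,G\mathsf T_y\psi_t\ra,\qquad\psi_t=e^{-it\Delta}\Lambda^{-r}\delta_0\in C(\R;L^2).
\]
Therefore $\varrho(t,y)\to0$ as $|y|\to\infty$, uniformly in $t\in[0,T]$. By Lemma \ref{density}$(i)$, $\varrho$ is bounded in $H^r_\ul$. Interpolation shows that $(1-\chi(x/L))\varrho\to0$ in $L^\infty([0,T];H^{r'}_\ul)$ as $L\to\infty$. Put
\[
\sigma_0=\chi(x/L)\big(|e^{it\Delta}P_{\le L}Y_0|^2-\rho_f\big).
\]
This function is smooth and compactly supported in $x$. Since $\|Y_0-P_{\le L}Y_0\|_{\cY^{r'}}\to0$, Lemma \ref{density}$(i)$ gives
\begin{equation}\label{small}
\varrho-\sigma_0\to0\quad\text{in }L^\infty([0,T];H^{r'}_\ul)\text{ as }L\to\infty .
\end{equation}

We now look for a fixed point of $\Phi(\sigma)=|U_{g\sigma}Y_0|^2-\rho_f-\sigma_0$. For $\sigma$ in the unit ball of $L^\infty_tH^{r'}_\ul$, the propagator $U_{g\sigma}$ is bounded on $H^{r'}$, uniformly on $[0,T]$. If $Y=U_{g\sigma}Y_0$ and $Y'=U_{g\sigma'}Y_0$, then Duhamel's formula gives $|Y'|^2-|Y|^2=\mathcal A(\sigma'-\sigma)$, where
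\begin{equation}\label{volterra}
(\mathcal Ah)(t)=(Y+Y')(t)\cdot\Big(-ig\int_0^tU_{g\sigma'}(t,t')h(t')Y(t')\,dt'\Big).
\end{equation}
By Lemma \ref{density}$(i)$,
\begin{equation}\label{volterra2}
\|(\mathcal Ah)(t)\|_{H^{r'}_\ul}\le C\int_0^t\|h(t')\|_{H^{r'}_\ul}\,dt',
\end{equation}
where $C$ depends on $T$, $g$ and a bound for $\|Y_0\|_{\cY^{r'}}$, but not on $\sigma_0$. In the norm $\sup_te^{-2Ct}\|\sigma(t)\|_{H^{r'}_\ul}$, the map $\Phi$ thus has Lipschitz constant $\frac12$ on the ball of radius $\eta=e^{-2CT}$. By \eqref{small} we may choose $L$ so that $\Phi(0)=\varrho-\sigma_0$ has norm at most $\eta/4$. Then $\Phi$ is a contraction of this ball. This remains true for initial values near $Y_0$, on which $\Phi$ depends in a Lipschitz way.
\end{proof}

\section{Local well-posedness and uniqueness}\label{sec:local}

We fix a background on $[0,T]$ with exponent $r$ and bound $A$. From now on, constants may depend on $d,s,r,g$ and $A$. We look for $u=Y+Z$, where
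\begin{equation}\label{Zeq}
i\partial_tZ+\Delta Z=g\cF(Z),\qquad\cF(Z)=\sigma Z+W(Z)(Y+Z),\qquad W(Z)=\sigma_0+2Y\cdot Z+|Z|^2 .
\end{equation}
By \eqref{B1}, $|u|^2-\rho_f=\sigma+W(Z)$, and $i\partial_tu+\Delta u=g(\sigma+W(Z))u$. If $Z\in C_tH^s\cap L^2_tL^\infty_x$, then $W(Z)\in L^2_t(L^2\cap L^3)$ because $H^{1/2}\subset L^3$. In that case $\gamma=uu^*$ is a solution of \eqref{NLS}, and $\|u(t)\|_\Op$ is constant.

The Strichartz estimates \cite{KT} hold for $\ell^2$-valued functions, by Minkowski's inequality. Together with Bernstein's inequality they give
\begin{equation}\label{strichartz}
\|e^{it\Delta}\psi_0\|_{L^q(J;L^\infty)}\lesssim M^{\frac32-\frac2q}\|\psi_0\|_{L^2},\qquad2\le q\le4,\quad|J|\le1,
\end{equation}
if $\widehat{\psi_0}$ is supported in $\{|\xi|\le2M\}$ and $M\ge1$. For $d=2$ this follows from the $L^4_{t,x}$ estimate.

\begin{proposition}[Local well-posedness]\label{LWP}
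Let $\frac12<s\le1$. There are $q>2$ and $C>0$ with the following property. If $\|Z(t_0)\|_{H^s}\le R$ and $R\ge2$, then \eqref{Zeq} has a unique solution in $C_tH^s\cap L^q_tL^\infty_x$ on $[t_0,t_0+R^{-C}]\cap[0,T]$, of norm $O(R)$. It depends in a Lipschitz way on $Z(t_0)$ and on $Y,\sigma\in L^\infty_tW^{1,\infty}$. On any interval of existence,
\begin{equation}\label{persist}
1+\|Z(t)\|_{H^s}\le\big(1+\|Z(t_0)\|_{H^s}\big)\exp\Big(C\int_{t_0}^t\big(1+\|Z\|_{L^\infty}^2\big)\,dt'\Big).
\end{equation}
\end{proposition}

\begin{proof}
The function $\cF$ is a cubic polynomial in $Z$. Its coefficients are in $W^{1,\infty}$, and its constant term $\sigma_0Y$ is in $H^1$. For bounded bilinear products we have $\|Z_1Z_2\|_{H^s}\lesssim\|Z_1\|_{L^\infty}\|Z_2\|_{H^s}+\|Z_1\|_{H^s}\|Z_2\|_{L^\infty}$. This follows from the Leibniz rule for $s=1$, and from the formula $\|Z\|_{\dot H^s}^2=c\int\|\mathsf T_yZ-Z\|_{L^2}^2|y|^{-d-2s}dy$ for $s<1$. Hence
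\[
\|\cF(Z)\|_{H^s}\lesssim(1+\|Z\|_{L^\infty}^2)(1+\|Z\|_{H^s}),
\]
with the corresponding multilinear bounds for differences. Choose $q\in(2,4)$ with $\frac32-\frac2q<s$. By \eqref{strichartz}, the free flow maps $H^s$ to $L^q_tL^\infty_x$. We estimate $\cF(Z)$ in $L^1(J;H^s)$, where H\"older's inequality gains the factor $|J|^{1-2/q}$. The contraction principle gives the solution, and Gronwall's inequality gives \eqref{persist}.
\end{proof}

\begin{proposition}[Uniqueness]\label{unique}
Let $Z\in C_tH^s\cap L^2_tL^\infty_x$ solve \eqref{Zeq} on $[0,T]$, and let $u=Y+Z$. Then $uu^*$ is the only solution of \eqref{NLS} on $[0,T]$ with initial value $u(0)u(0)^*$.
\end{proposition}

\begin{proof}
Let $\gamma'$ be another solution. Write $\rho_{\gamma'}-\rho_f=\sigma'+W'$ according to \eqref{class}. After lowering the exponents we may assume $r_0=r$. Put
\[
u'=U_{g(\sigma'+W')}u(0),\qquad Y'=U_{g\sigma'}Y(0),\qquad Z'=u'-Y'.
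\]
Then $Y'$ is bounded, and $Z'$ solves the linear equation with potential $g(\sigma'+W')$ and source $gW'Y'\in L^2_{t,x}$. Thus $Z'\in C_tL^2\cap L^4_tL^3_x$. Since $|u'|^2=\rho_{\gamma'}$, we have
\begin{equation}\label{Zprime}
|Z'|^2\lesssim1+|W'| .
\end{equation}
Distinguishing the cases $|W'|\le1$ and $|W'|>1$, we get $|Z'|^2\lesssim|Z'|+|W'|\in L^2_{t,x}$. Therefore
\[
\sigma'-\big(|Y'|^2-\rho_f\big)=2Y'\cdot Z'+|Z'|^2-W'\in L^2_{t,x}.
\]
Comparing with \eqref{B1}, we see that $h=\sigma'-\sigma$ satisfies $h=\mathcal Ah+h_0$ with $h_0\in L^2_{t,x}$, where $\mathcal A$ is given by \eqref{volterra}. The operator $\mathcal A$ satisfies \eqref{volterra2}. It satisfies the same bound with $L^2$ in place of $H^{r'}_\ul$, because $Y,Y'$ are bounded and the propagator is unitary. In the identity $h=\sum_{n<k}\mathcal A^nh_0+\mathcal A^kh$, the sum therefore converges in $L^2_{t,x}$, and the last term tends to zero uniformly. So $h\in L^2_{t,x}\cap L^\infty_{t,x}$.

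We can now move $h$ into $W'$ and assume that $\sigma'=\sigma$. Then $Y'=Y$, and $Z'$ solves \eqref{Zeq}. By \eqref{Zprime},
\[
|\cF(Z)-\cF(Z')|\lesssim(1+|Z|^2+|W'|)\,|Z-Z'|,\qquad|Z|^2+|W'|\in L^2_tL^3_x .
\]
We apply the Strichartz estimate from $L^1_tL^2_x+L^{4/3}_tL^{3/2}_x$ to $L^\infty_tL^2_x\cap L^4_tL^3_x$ on finitely many short intervals, and obtain $Z=Z'$.
\end{proof}

\section{Local balance of the truncated energy}\label{sec:energy}

In Sections \ref{sec:energy} and \ref{sec:smoothing}, $Z$ is a solution given by Proposition \ref{LWP}, and $d,g$ are as in Theorem \ref{main}. If $g<0$, we assume that $\|Y+Z\|_\Op\le1$. We fix $\kappa=\frac1{32}$.

\subsection{The energy density}
Given $L\ge1/\kappa$, we let $\tilde Y,\tilde\sigma,\tilde\sigma_0$ be the images of $Y,\sigma,\sigma_0$ under $P_{\le\kappa L}$. We let $\cF^L$ be the polynomial $\cF$ with these truncated coefficients. The cubic term of $\cF$ has a constant coefficient, so \eqref{B2} gives
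\begin{equation}\label{coeff}
\|\cF(Z)-\cF^L(Z)\|_{L^2}\lesssim L^{-1}\Theta,\qquad\Theta(t):=1+\|Z(t)\|_{L^2}+\|Z(t)\|_{L^4}^2 .
\end{equation}
Put
\[
z=P_{\le L}Z,\qquad v=\tilde Y+z,\qquad w=\tilde\sigma_0+2\tilde Y\cdot z+|z|^2 ,
\]
so that $\cF^L(z)=\tilde\sigma z+wv$. With a constant $\mu\ge1$ to be chosen, define
\[
e_L=|\nabla z|^2+\frac g2w^2+\mu\big(|z|^2+\tilde\sigma_0^2\big),\qquad e_L^+=|\nabla z|^2+|z|^4+|z|^2+\tilde\sigma_0^2 .
\]

We shall average $e_L$ over slabs. Let $\vartheta_0\ge0$ be a Schwartz function on $\R$ with $\vartheta_0(0)=1$ and Fourier support in $[-1,1]$, and let $k_0=\vartheta_0*\la\cdot\ra^{-2}$. Then $k_0\sim\la\cdot\ra^{-2}$ and $|k_0'|+|k_0''|\lesssim k_0$. With a constant $0<\ell_0\le\kappa/2$, put
\[
\ell=\ell_0L^{d-2},\qquad k(y)=\ell k_0(\ell y),\qquad\phi(t,y)=\int_{\R^d}k(y-x_1)e_L(t,x)\,dx\quad(y\in\R).
\]
The function $k$ has Fourier support in $[-\kappa L/2,\kappa L/2]$, and
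\begin{equation}\label{slow}
k(y+y')\lesssim\la\ell y'\ra^2k(y),\qquad|k''|\lesssim L^2k .
\end{equation}
By \eqref{slow}, convolution on $\R^d$ with $M^d\Xi(M\cdot)$, for $\Xi$ Schwartz and $M\ge\ell$, is bounded on $L^2$ with the weight $k(y-x_1)$, uniformly in $y$ and $M$. Everything said about $x_1$ applies equally to the other coordinates.

\begin{lemma}[Coercivity]\label{coercive}
The constants $\mu$ and $\ell_0$ can be chosen so that, uniformly in $L,t,y$,
\begin{equation}\label{coer}
\phi(t,y)\sim\int k(y-x_1)e_L^+\,dx,\qquad\int e_L\,dx\sim\int e_L^+\,dx .
\end{equation}
Moreover,
\begin{equation}\label{pointwise}
|z(t,x)|^2\lesssim(\log L)\,\phi(t,x_1).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $|e_L|\lesssim e_L^+$. If $g>0$, the bound $w^2\ge\frac12|z|^4-C(|z|^2+\tilde\sigma_0^2)$ gives $e_L\gtrsim e_L^+$ for large $\mu$. For $g<0$ the lower bound on $\phi$ is proved in Appendix \ref{app}. The second part of \eqref{coer} follows from the first by integration in $y$.

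For \eqref{pointwise} we use that $\|h\|_{L^\infty(\R^2)}^2\lesssim(\log L)\|h\|_{H^1(\R^2)}^2$ when $\widehat h$ is supported in $\{|\xi|\le3L\}$. This is the Cauchy--Schwarz inequality in Fourier space. If $d=2$, we apply it to $x'\mapsto\vartheta_0(x_1'-x_1)z(x')$ and note that $\vartheta_0^2+(\vartheta_0')^2\lesssim k$. If $d=3$, we apply it on each plane $\{x_1=\text{const}\}$. We then use that $z$ equals its convolution in $x_1$ with a kernel of size $O(L\la Lx_1\ra^{-2})=O(k)$.
\end{proof}

\subsection{The balance law}
For a time interval $J$, define
\[
b(M)=\sup_{y\in\R^d}\big\|\,|Z(t,x+y)|\,|Z_{>M}(t,x)|\,\big\|_{L^2(J\times\R^d)} .
\]

\begin{lemma}[Local energy balance]\label{balance}
Suppose that on $J$ we have $1+\int e_L^+\,dx\le E$ and $|P_{\le L}Z|+|P_{\le\kappa L}Z|\le L$. Then $\partial_te_L=\operatorname{div}\mathbf j+S$, where
\begin{equation}\label{flux}
\int k(y-x_1)|\mathbf j|\,dx\lesssim L\phi(t,y)
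\end{equation}
and
\begin{equation}\label{source}
\|P_{\le\kappa L}S\|_{L^1(J\times\R^d)}\lesssim|J|E+(|J|E)^{1/2}\|\Theta\|_{L^2(J)}+L^2\Big(|J|\,\|Z_{>\kappa L}\|_{L^\infty_tL^2_x}^2+b(\kappa L)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The identity.} We have
\[
\partial_tz=X-ig\tilde\sigma z-igR_0-igR_1,\qquad X=i\Delta z-igwv,
\]
with
\[
R_0=P_{\le L}\big(\cF(Z)-\cF^L(Z)\big),\qquad R_1=P_{\le L}\cF^L(Z)-\cF^L(z).
\]
Let $q=gwv+\mu z$ and $D[h]=2\nabla z\cdot\nabla h+2q\cdot h$. Then
\[
\partial_te_L=D[\partial_tz]+gw\big(\partial_t\tilde\sigma_0+2\,\partial_t\tilde Y\cdot z\big)+2\mu\tilde\sigma_0\partial_t\tilde\sigma_0 .
\]
Since $-\Delta z+gwv=iX$ and $iX\cdot X=0$,
\[
D[X]=\operatorname{div}\mathbf j-2\mu gw\,z\cdot i\tilde Y,\qquad\mathbf j_n=2\,\partial_nz\cdot X+2\mu\,z\cdot i\partial_nz .
\]
This defines $\mathbf j$ and $S$. As $|v|\lesssim L$, we have $|\mathbf j|\lesssim Le_L^++L^{-1}|\Delta z|^2$. The function $\Delta z$ is a convolution of $L\nabla z$ with a Schwartz kernel at scale $1/L$. Hence \eqref{flux} follows from \eqref{slow} and \eqref{coer}.

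\emph{Step 2: The background terms.} Using $\nabla z\cdot i\nabla z=0$ and $z\cdot iz=0$, we find
\[
D[i\tilde\sigma z]=2\nabla z\cdot i(\nabla\tilde\sigma)z+2g\tilde\sigma w\,\tilde Y\cdot iz=O(e_L^+).
\]
Also $\partial_t\tilde Y=P_{\le\kappa L}(i\Delta Y-ig\sigma Y)$, so Lemma \ref{density}$(ii)$ gives $\|\partial_t\tilde Y\cdot z\|_{L^2}\lesssim E^{1/2}$. Since $\|w\|_{L^2}\lesssim E^{1/2}$, all terms of $S$ other than $-gD[iR_0]$ and $-gD[iR_1]$ are $O(E)$ in $L^1_x$. By \eqref{coeff},
\[
\|D[iR_0]\|_{L^1_x}\lesssim\big(L\|\nabla z\|_{L^2}+\|q\|_{L^2}\big)\|R_0\|_{L^2}\lesssim E^{1/2}\Theta .
\]
These bounds account for the first two terms in \eqref{source}.

\emph{Step 3: The commutator.} Let $\zeta=P_{\le\kappa L}Z$, $h=Z_{>\kappa L}$ and $\omega=1+|Z|$. Then $Z=\zeta+h$ and $z=\zeta+P_{\le L}h$. We write $\mathcal O(f_1\cdots f_m)$ for a function bounded by a constant times an average, over $(y_1,\dots,y_m)$, of $\prod_n|f_n(t,x+y_n)|$. Littlewood--Paley projections preserve such bounds. In particular, $\zeta$ and $h$ are $\mathcal O(\omega)$.

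Expand $\cF^L(\zeta+h)=\cF^L(\zeta)+\mathcal Lh+\mathcal R(h)$. Here $\mathcal L$ is pointwise and real-linear, with coefficients of frequency at most $4\kappa L$, and $|\mathcal R(h)|\lesssim(1+|\zeta|+|h|)|h|^2$. The function $\cF^L(\zeta)$ has frequency at most $6\kappa L$, so it is left unchanged by $P_{\le L}$. Thus $R_1=R'+R''$, where
\[
R'=[P_{\le L},\mathcal L]h=\mathcal O(\omega\,\omega\,h),\qquad R''=P_{\le L}\mathcal R(h)-\mathcal R(P_{\le L}h)=\mathcal O(\omega\,h\,h).
\]
Both have frequency at most $6L$, so their gradients obey the same bounds with a factor $L$. The commutator vanishes on input frequencies $|\xi|\le(1-4\kappa)L$. Hence $R'$ has frequency at least $(1-8\kappa)L$.

Let $q_0$ and $D_0$ be defined like $q$ and $D$, with $\zeta$ in place of $z$. The coefficients of $D_0$ have frequency at most $6\kappa L$. Since $1-14\kappa>2\kappa$, we get $P_{\le\kappa L}D_0[iR']=0$. The hypothesis $|z|+|\zeta|\le L$ gives
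\[
L|\nabla\zeta|+|q_0|=L^2\mathcal O(\omega),\qquad L|\nabla(z-\zeta)|+|q-q_0|=L^2\mathcal O(h).
\]
Consequently
\[
P_{\le\kappa L}D[iR_1]=P_{\le\kappa L}\big(D_0[iR'']+(D-D_0)[iR_1]\big)=L^2\mathcal O(\omega\,\omega\,h\,h).
\]
By the Cauchy--Schwarz inequality, the $L^1_{t,x}$ norm of this function is $\lesssim L^2\sup_y\|(\mathsf T_y\omega)h\|_{L^2_{t,x}}^2$. This is the last term in \eqref{source}.
\end{proof}

\section{Smoothing estimates on long time intervals}\label{sec:smoothing}

\subsection{The bootstrap hypothesis}
Let $K\ge1$, and let $N$ be sufficiently large depending on $K$. Throughout this section we assume that, on a compact interval $I$ of length at most one,
\begin{equation}\label{boot}
\int e_N\,dx\le K^2N^{2-2s},\qquad\sup_{M>N}M^s\|P_MZ\|_{L^2}\le K .
\end{equation}
We put
\[
\tau=N^{\frac12-s},
\]
and $J$ always denotes a subinterval of $I$ with $|J|\le\tau$. All frequencies will be at least $\kappa cN$, where $c$ is a small power of two that is fixed in Proposition \ref{longtime} and does not depend on $K$ or $N$. Constants in $\lesssim$ do not depend on $K$ or $N$. We write $X\lessapprox X'$ if $X\le C(\log N)^CX'$ with a constant $C$ that may depend on $K$.

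By \eqref{coer} and \eqref{boot}, $\|P_{\le N}Z\|_{H^1}^2+\|P_{\le N}Z\|_{L^4}^4\lesssim K^2N^{2-2s}$. For $L<N$ we have $P_{\le L}Z=P_{\le L}P_{\le N}Z$. Hence, for $\kappa cN\le L\le N$ and $M\ge\kappa cN$,
\begin{equation}\label{conseq}
1+\int e_L^+\,dx\lesssim K^2N^{2-2s},\qquad\|Z_{>M}\|_{L^2}+\|P_MZ\|_{L^2}\lesssim KM^{-s}.
\end{equation}
Bernstein's inequality gives $|P_{\le L}Z|\lesssim KN^{1-s}L^{1/2}=O(K\tau N)$. So the pointwise hypothesis of Lemma \ref{balance} holds for $cN\le L\le N$ when $N$ is large. Since $|Z_{>N}|^2\le(|Z|+|P_{\le N}Z|)|Z_{>N}|$, we also have
\begin{equation}\label{Theta}
\|\Theta\|_{L^2(J)}\lesssim\tau^{1/2}KN^{1-s}+b(N).
\end{equation}
Define
\[
b^*(L)=\sup_{M\ge L}M^sb(M).
\]
Then Lemma \ref{balance} gives, for $cN\le L\le N$,
\begin{equation}\label{source2}
\|P_{\le\kappa L}S\|_{L^1(J\times\R^d)}\lesssim N^{2-2s}\big(\tau^{1/2}K+b^*(\kappa L)\big)^2 .
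\end{equation}

We also need crude polynomial bounds. Fix $s_0\in(\frac12,s)$. By \eqref{boot}, $\|Z\|_{H^{s_0}}\le N$ on $I$. Apply Proposition \ref{LWP} with the exponent $s_0$, followed by H\"older's inequality in time. We obtain $p>0$, independent of $K$, $N$ and $c$, such that
\begin{equation}\label{crude}
\|Z\|_{L^2(J;L^\infty)}\le N^{-1}\ \text{ if }|J|\le N^{-p},\qquad\|Z\|_{L^2(I;L^\infty)}\le N^p .
\end{equation}
In particular, $b^*(L)\lessapprox N^p$ for $L\ge cN$.

We say that $J$ is \emph{$(L,\beta)$-smoothing} if
\[
\big\|\,|Z|\,|e^{it\Delta}\psi_0|\,\big\|_{L^2(J\times\R^d)}\le\beta\|\psi_0\|_{L^2}
\]
whenever $\widehat{\psi_0}$ is supported in an annulus $\{M/2\le|\xi|\le2M\}$ with $M\ge L$. This class of functions $\psi_0$ is invariant under translations. Therefore the same bound holds for all translates of $|Z|$ and for their averages.

\subsection{Smoothing controls the high frequencies}
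Let $\Psi_M(t)=e^{-it\Delta}P_MZ(t)$.

\begin{lemma}\label{increment}
Let $cN\le L\le N$ and $M\ge L/\kappa$, and let $J$ be $(M,\tau^{1/2})$-smoothing. There is a positive function $\nu\in L^1(J)$ such that, for $t'<t''$ in $J$,
\begin{equation}\label{incr}
\|\Psi_M(t'')-\Psi_M(t')\|_{L^2}^2\le\int_{t'}^{t''}\nu\,dt,\qquad\|\nu\|_{L^1(J)}^{1/2}\lesssim M^{-s}\big(\tau K+\tau^{1/2}b^*(L)\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\cF^M(P_{\le\kappa M}Z)$ has frequency at most $6\kappa M<M/2$. Hence $P_M\cF(Z)=P_M(G_0+G_1)$, where
\[
G_0=\cF(Z)-\cF^M(Z),\qquad G_1=\cF^M(Z)-\cF^M(P_{\le\kappa M}Z).
\]
By \eqref{coeff}, $\|G_0\|_{L^2}\lesssim M^{-1}\Theta$. Moreover $|G_1|\lesssim\Omega^2|Z_{>\kappa M}|$ with $\Omega=1+|Z|+|P_{\le\kappa M}Z|$. The smoothing hypothesis and $|J|\le\tau$ give $\|\Omega\,e^{it\Delta}P_M\psi_0\|_{L^2(J\times\R^d)}\lesssim\tau^{1/2}\|\psi_0\|_{L^2}$. By Duhamel's formula and duality, the first bound in \eqref{incr} holds with
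\[
\nu(t)=C\tau\Big(M^{-2}\Theta(t)^2+\|\Omega Z_{>\kappa M}(t)\|_{L^2}^2\Big).
\]
The second follows from \eqref{conseq} and \eqref{Theta}, since $M^{-1}N^{1-s}\lesssim M^{-s}$.
\end{proof}

\begin{lemma}\label{toBounds}
There is a power of two $C_1$, independent of $K$, $N$ and $c$, with the following property. If $cN\le L\le N/C_1$ and $J$ is $(L,\beta)$-smoothing with $\tau\le\beta\le\tau^{1/2}$, then
\[
b^*(C_1L)\lessapprox\beta,\qquad\|Z_{>C_1L/\kappa}\|_{L^2(J;L^\infty)}\lessapprox\tau .
\]
\end{lemma}

\begin{proof}
Let $L\le L'\le N$ and $M\ge L'/\kappa$. Take $\nu$ from Lemma \ref{increment}, with $L'$ in place of $L$, and put $\mathsf v=\|\nu\|_{L^1(J)}^{1/2}$. We use the dyadic decomposition in time of the Christ--Kiselev lemma \cite{CK}, which here loses a logarithm.

Divide $J$ into $2^j$ intervals of equal $\nu$-measure. Let $\Psi^{(j)}$ be the step function that equals, on each of them, the value of $\Psi_M$ at the left endpoint. By \eqref{incr}, each of the $2^j$ values of $\Psi^{(j)}-\Psi^{(j-1)}$ has norm at most $2^{-j/2}\mathsf v$, and
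\[
\sup_J\|\Psi_M-\Psi^{(n)}\|_{L^2}\le2^{-n/2}\mathsf v .
\]
Consider a seminorm of $L^2$ type in time which is at most $B\|\psi_0\|_{L^2}$ on free waves $e^{it\Delta}\psi_0$ with frequency in the annulus of $P_M$. Summing squares over the intervals at each level, we see that this seminorm of $e^{it\Delta}\Psi^{(n)}$ is at most $B(\|\Psi^{(0)}\|_{L^2}+n\mathsf v)$. By \eqref{conseq}, $\|\Psi^{(0)}\|_{L^2}\lesssim KM^{-s}$.

We first apply this to the seminorm $\||\mathsf T_yZ|\,|\cdot|\|_{L^2_{t,x}}$, with $B=\beta$. By \eqref{crude}, the remainder $e^{it\Delta}(\Psi_M-\Psi^{(n)})$ contributes at most $N^p2^{-n/2}\mathsf v$. This is at most $\beta\mathsf v$ for a suitable $n\sim\log N$. Thus
\[
\sup_y\big\||\mathsf T_yZ|\,|P_MZ|\big\|_{L^2(J\times\R^d)}\lessapprox\beta M^{-s}\big(1+\tau^{1/2}b^*(L')\big).
\]
Summing over $M$ and using $\beta\le\tau^{1/2}$, we obtain
\[
b^*(L'/\kappa)\lessapprox\beta+\tau\,b^*(L').
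\]
Choose an integer $n_0$ with $(n_0-1)(s-\frac12)\ge p$, and put $C_1=\kappa^{-n_0}$. We iterate the last inequality $n_0$ times, starting from $b^*(L)\lessapprox N^p$. This gives $b^*(C_1L)\lessapprox\beta+\tau^{n_0}N^p\lessapprox\beta$.

Now take $L'=C_1L$, so that $\mathsf v\lessapprox M^{-s}$. We use the norm $L^2_tL^\infty_x$, for which $B\lesssim M^{1/2}$ by \eqref{strichartz}. By Bernstein's inequality the remainder contributes $O(M^{3/2}2^{-n/2}\mathsf v)$. With $n\sim\log M$ we get $\|P_MZ\|_{L^2(J;L^\infty)}\lessapprox M^{1/2-s}\log M$. Summation over $M>C_1L/\kappa$ gives the second claim.
\end{proof}

\subsection{The energy balance gives better smoothing}

\begin{lemma}\label{toSmoothing}
There is a power of two $C_0$, independent of $K$, $N$ and $c$, with the following property. If $cN\le L\le N$, $b^*(\kappa L)\lessapprox1$ and $\|Z_{>L}\|_{L^2(J;L^\infty)}\lessapprox\tau$, then $J$ is $(C_0L,\beta)$-smoothing with $\beta\lessapprox\tau$.
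\end{lemma}

\begin{proof}
Let $\psi=e^{it\Delta}\psi_0$ with $\|\psi_0\|_{L^2}=1$ and frequency $M/2\le|\xi|\le2M$, where $M\ge C_0L$. By hypothesis, $\||Z_{>L}|\,|\psi|\|_{L^2_{t,x}}\lessapprox\tau$. It remains to treat $z=P_{\le L}Z$. We split $\psi_0$ into $d$ pieces and, by symmetry, assume that $|\xi_1|\ge M/4$ on its Fourier support.

Put
\[
a(t,y)=\int\mathsf k(y-x_1)e_L(t,x)\,dx,\qquad\mathsf k(y)=\int_{-\infty}^yk .
\]
Then $\partial_ya=\phi$ and $|a|\lessapprox N^{2-2s}$. The function $x\mapsto\mathsf k(y-x_1)$ is bounded, and it is left unchanged by $P_{\le\kappa L}$. Hence Lemma \ref{balance} and \eqref{source2} give
\begin{equation}\label{at}
|\partial_ta|\lesssim L\phi+\theta(t),\qquad\theta(t):=\|P_{\le\kappa L}S(t)\|_{L^1},\qquad\int_J\theta\,dt\lessapprox N^{2-2s}.
\end{equation}
By \eqref{slow} and \eqref{coer}, $|\partial_y^2\phi|\lesssim L^2\phi$ and $\phi(t,y+y')\lesssim\la Ly'\ra^2\phi(t,y)$. Because of its Fourier support, $\psi$ is the convolution of $M^{-1}\partial_1\psi$ with a Schwartz kernel at scale $1/M$. Therefore
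\begin{equation}\label{elliptic}
\int\phi(t,x_1)|\psi|^2\,dx\lesssim M^{-2}\int\phi(t,x_1)|\partial_1\psi|^2\,dx .
\end{equation}

Consider $\mathcal M(t)=\int a(t,x_1)\,\partial_1\psi\cdot i\psi\,dx$, which satisfies $|\mathcal M|\lessapprox MN^{2-2s}$. The local conservation of momentum for the free equation gives
\[
\mathcal M'=2\int\phi|\partial_1\psi|^2\,dx-\frac12\int(\partial_y^2\phi)|\psi|^2\,dx+\int(\partial_ta)\,\partial_1\psi\cdot i\psi\,dx .
\]
By \eqref{at} and \eqref{elliptic}, the last two terms are at most
\[
C\Big(\frac{L^2}{M^2}+\frac LM\Big)\int\phi|\partial_1\psi|^2\,dx+CM\theta
\]
in absolute value, with $C$ independent of $K$, $N$ and $c$. For $C_0$ large we thus have $\mathcal M'\ge\int\phi|\partial_1\psi|^2\,dx-CM\theta$. We integrate over $J$ and use \eqref{pointwise} and \eqref{elliptic}:
\[
\int_J\!\int|z|^2|\psi|^2\,dx\,dt\lessapprox M^{-2}\int_J\!\int\phi|\partial_1\psi|^2\,dx\,dt\lessapprox M^{-1}N^{2-2s}\lesssim\tau^2 .\qedhere
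\]
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{longtime}
Assume \eqref{boot}, with $N$ sufficiently large depending on $K$. Then every $J\subset I$ with $|J|\le\tau$ is $(N,\tau^{1/2})$-smoothing and satisfies $b^*(\kappa N)\le\tau^{1/2}$.
\end{proposition}

\begin{proof}
Let $C_2=C_0C_1/\kappa$. Lemmas \ref{toBounds} and \ref{toSmoothing} together give the following implication, for $cN\le L\le N/C_2$:
\begin{equation}\label{improve}
J\text{ is }(L,\tau^{1/2})\text{-smoothing}\quad\Longrightarrow\quad J\text{ is }(C_2L,\beta)\text{-smoothing with }\beta\lessapprox\tau .
\end{equation}
Choose an integer $j_0$ with $j_0(s-\frac12)\ge2p$, and put
\[
c=\kappa C_2^{-j_0-2},\qquad L_j=C_2^jcN,\qquad\tau_j=\min\{\tau,\,N^{-p}\tau^{-j/2}\}.
\]
We claim that, for $0\le j\le j_0$, every $J$ with $|J|\le\tau_j$ is $(L_j,\tau^{1/2})$-smoothing. For $j=0$ this follows from \eqref{crude}. An interval of length at most $\tau_{j+1}$ is a union of at most $2\tau^{-1/2}$ intervals of length at most $\tau_j$. We apply \eqref{improve} to each of them and add the squares. The whole interval is then $(L_{j+1},\beta)$-smoothing with $\beta^2\lessapprox\tau^{3/2}$. For large $N$ this gives $\beta\le\tau^{1/2}$, and the claim follows.

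We have $\tau_{j_0}=\tau$. One more application of \eqref{improve} shows that every $J$ with $|J|\le\tau$ is $(L_{j_0+1},\beta)$-smoothing with $\tau\le\beta\lessapprox\tau$. Since $C_1L_{j_0+1}\le\kappa N$, Lemma \ref{toBounds} gives $b^*(\kappa N)\lessapprox\tau$. Both assertions follow for large $N$.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{main})}\label{sec:proof}

\begin{proposition}[A priori bound]\label{apriori}
Consider a background on $[0,T]$ with bound $A$, and let $Z_0\in H^s$. If $g<0$, assume that $\|Y(0)+Z_0\|_\Op\le1$. Then the solution of \eqref{Zeq} with $Z(0)=Z_0$ exists on $[0,T]$. Its norm in $C_tH^s\cap L^2_tL^\infty_x$ is bounded in terms of $T$, $A$ and $\|Z_0\|_{H^s}$.
\end{proposition}

\begin{proof}
Let $t_0$ be a time of existence, and let $R=1+\|Z(t_0)\|_{H^s}$. At time $t_0$, the function $z=P_{\le N}Z$ satisfies
\[
\|z\|_{H^1}\lesssim RN^{1-s},\qquad\|z\|_{L^4}^4\le\|z\|_{L^3}^2\|z\|_{L^6}^2\lesssim R^4N^{2-2s}.
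\]
So if $K=CR^2$ with $C$ large, both inequalities in \eqref{boot} hold at $t_0$ with their right sides divided by $4$, for every $N$. We fix $N=N(K)$ large.

Suppose that \eqref{boot} holds on $I=[t_0,t_1]$, and let $J\subset I$ with $|J|\le\tau$. We have $\frac d{dt}\int e_N\,dx=\int P_{\le\kappa N}S\,dx$. By Proposition \ref{longtime} and \eqref{source2}, the integral $\int e_N\,dx$ changes on $J$ by at most $C\tau K^2N^{2-2s}$. By Proposition \ref{longtime} and Lemma \ref{increment} with $L=\kappa N$, each quantity $M^s\|P_MZ\|_{L^2}$ with $M>N$ changes on $J$ by at most $C\tau K$. These constants do not depend on $K$. We cover $I$ by at most $|I|/\tau+1$ such intervals, and obtain on $I$
\[
\int e_N\,dx\le\Big(\frac14+C(|I|+\tau)\Big)K^2N^{2-2s},\qquad\sup_{M>N}M^s\|P_MZ\|_{L^2}\le\Big(\frac14+C(|I|+\tau)\Big)K .
\]
Let $T_0=\min\{1,1/(8C)\}$. For $|I|\le T_0$ and $N$ large, these bounds improve \eqref{boot} by a factor of two. Both quantities are continuous in time. Hence \eqref{boot} holds on $[t_0,t_0+T_0]\cap[0,T]$ as long as the solution exists.

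By \eqref{crude} and \eqref{persist}, $\|Z\|_{H^s}$ is then bounded there in terms of $R$. Proposition \ref{LWP} shows that the solution exists on the whole of $[t_0,t_0+T_0]\cap[0,T]$. Since $T_0$ does not depend on $R$, finitely many such steps reach the time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\gamma_0=u_0u_0^*$ and $u_0=Y_0+Z_0$ as in Lemma \ref{factor}. Note that $\|u_0\|_\Op\le1$ if $\gamma_0\le1$. Given $T$ and $r'$, take the background of Proposition \ref{background}. Proposition \ref{apriori} gives $Z$ on $[0,T]$, and $\gamma=(Y+Z)(Y+Z)^*$ solves \eqref{NLS}. By Proposition \ref{unique} this solution is unique. The solutions for different $T$ therefore agree and define a global solution.

For data close to $(Y_0,Z_0)$, the background depends on the data in a Lipschitz way, by Proposition \ref{background}. Since $\sup_{[0,T]}\|Z\|_{H^s}<\infty$, finitely many applications of Proposition \ref{LWP} show that the perturbed remainder exists on $[0,T]$ and also depends on the data in a Lipschitz way. By uniqueness, $u=Y+Z$ does not depend on how the initial value is split.
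\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
$(i)$ Let $\Pi'=\mathbf 1_{(-\Delta\le2)}$. Put $Y_0=\Pi'\gamma_0^{1/2}$ and $Z_0=(1-\Pi')\gamma_0^{1/2}$. Then $\|Y_0\|_{\cY^r}\lesssim1$ and $\|Z_0\|_{H^s}^2\lesssim\cN_s(Q_0)$, which gives (H1). Since $Q_0=(1-\Pi)\gamma_0-\Pi(1-\gamma_0)$, the operator $\omega_sQ_0$ is Hilbert--Schmidt. This gives (H2) when $\widehat\psi$ vanishes near the unit sphere, and then for all $\psi$ by density.

For the bound on $\cN_s$ we use the explicit background
\[
Y=e^{it\Delta}Y_0,\qquad\sigma=0,\qquad\sigma_0=\rho_{e^{it\Delta}\Pi'Q_0\Pi'e^{-it\Delta}} .
\]
The positive density Lieb--Thirring inequality \cite{FLLS} implies that $\|\rho_Q\|_{L^2}^2\lesssim\cN_1(Q)$ for $d=2,3$ and $Q=\Pi'Q\Pi'\in\cK^1$; see the proof of \cite[Lemma A.1]{CHP1}. Hence $\sup_{t\in\R}\|\sigma_0(t)\|_{L^2}^2\lesssim\cN_s(Q_0)$. The space-time Fourier transform of $\sigma_0$ is supported in a fixed compact set. By Bernstein's inequality, \eqref{B2} holds with $A$ depending only on $\cN_s(Q_0)$.

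Proposition \ref{apriori} now bounds $Z$ in $C_tH^s$ and the potential $V=gW(Z)$ in $L^1_tL^2_x$. Duhamel's formula gives
\[
\|\Pi'(U_V(t)-e^{it\Delta})\|_{\Sch^2}\le\int_0^t\|\Pi'V(t')\|_{\Sch^2}\,dt'\lesssim\|V\|_{L^1_tL^2_x}.
\]
We have
\[
\cN_s(Q(t))=\|\omega_s(1-\Pi)U_V(t)\gamma_0^{1/2}\|_{\Sch^2}^2+\|\omega_s\Pi U_V(t)(1-\gamma_0)^{1/2}\|_{\Sch^2}^2 .
\]
The part in the range of $1-\Pi'$ is $O(\|Z(t)\|_{H^s}^2)$. In the rest we replace $U_V(t)$ by $e^{it\Delta}$, and obtain $O(\cN_s(Q_0)+\|V\|_{L^1_tL^2_x}^2)$.

$(ii)$ The operator $Q_0$ is compact, so (H2) holds. If $m>d$, then (H1) is immediate. Otherwise choose $s\in(\frac12,1]$, $r>d$ and $\varepsilon>0$ with $\alpha m>s+(\alpha-1)(r+\varepsilon)$. Let $G=|\Lambda^mQ_0\Lambda^m|\in\Sch^\alpha$ and $\lambda_M=M^{2(m-r-\varepsilon)}$. Split $\Lambda^{-m}G^{1/2}=Y_1+Z_1$, where
\[
Z_1=\sum_{M\ge2}P_M\Lambda^{-m}G^{1/2}\mathbf 1_{(G>\lambda_M)} .
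\]
We have $\|G^{1/2}\mathbf 1_{(G>\lambda)}\|_{\Sch^2}^2\le\lambda^{1-\alpha}\|G\|_{\Sch^\alpha}^\alpha$ and $\|G^{1/2}\mathbf 1_{(G\le\lambda)}\|_\Op\le\lambda^{1/2}$. Therefore
\[
\|Z_1\|_{H^s}\lesssim\sum_MM^{s+(\alpha-1)(r+\varepsilon)-\alpha m}<\infty,\qquad\|Y_1\|_{\cY^r}\lesssim1+\sum_MM^{-\varepsilon}<\infty .
\]
Finally $Q_0\le\Lambda^{-m}G\Lambda^{-m}\le2Y_1Y_1^*+2Z_1Z_1^*$, which gives (H1).
\end{proof}

\section{Ill-posedness below the scaling exponent}

We adapt the small dispersion argument of Christ, Colliander and Tao \cite{CCT}.

\begin{proof}[Proof of Proposition \ref{ill}]
Fix $\varphi\ne0$ with $\widehat\varphi\in C_c^\infty(\{1<|\xi|<2\})$. For $\delta>0$ and large $n$, put
\[
a=\delta n^{\frac32-s},\qquad\varphi_n(x)=a\varphi(nx),\qquad Q_0=|\varphi_n\ra\la\varphi_n| .
\]
Then $\Pi\varphi_n=0$ and $\|\varphi_n\|_{L^2}\to0$. So $Q_0\in\cK^1$ for large $n$, and as $n\to\infty$,
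\[
\|Q_0\|_\Op\to0,\qquad\cN_s(Q_0)\to\delta^2\|\varphi\|_{\dot H^s}^2 .
\]
Choose $Y_0$ with $Y_0Y_0^*=\Pi$ and with first component zero. Let $Z_0=\varphi_n\mathbf e$, where $\mathbf e$ is the first basis vector of $\ell^2$. The solution is given by \eqref{Zeq} with $Y=e^{it\Delta}Y_0$ and $\sigma=\sigma_0=0$. Write $(Y,Z)(t,x)=a\,(\mathsf Y,\mathsf Z)(ga^2t,nx)$. Then
\[
i\partial_t\mathsf Z+\frac{n^2}{ga^2}\Delta\mathsf Z=\big(2\mathsf Y\cdot\mathsf Z+|\mathsf Z|^2\big)(\mathsf Y+\mathsf Z),\qquad\mathsf Z(0)=\varphi\mathbf e .
\]
As $n\to\infty$ we have $\|\mathsf Y\|_{L^\infty_tW^{2,\infty}}\lesssim a^{-1}\to0$, and $n^2/a^2\to0$ because $s<\frac12$. The limit equation has the solution $\mathsf Z^0(t)=\varphi e^{-it|\varphi|^2}\mathbf e$. The space $H^2(\R^3)$ is an algebra, and the linear flow is unitary on it. So Gronwall's inequality and a continuity argument show that $\mathsf Z\to\mathsf Z^0$ in $C([0,\theta];H^2)$ for every fixed $\theta$. Since $(1-\Pi)Y=0$, at the time $t_n=\theta/(ga^2)\to0$ we get
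\[
\cN_s(Q(t_n))\ge\|\omega_s(1-\Pi)Z(t_n)\|_{L^2}^2\longrightarrow\delta^2\|\mathsf Z^0(\theta)\|_{\dot H^s}^2 .
\]
For large $\theta$ we have $\|\mathsf Z^0(\theta)\|_{\dot H^1}\gtrsim\theta$ and $\|\mathsf Z^0(\theta)\|_{\dot H^2}\lesssim\theta^2$. By interpolation, $\|\mathsf Z^0(\theta)\|_{\dot H^s}\gtrsim\theta^s$. It remains to choose $\delta$ small, then $\theta$ large, and then $n$ large.
\end{proof}

\appendix
\section{Coercivity in the attractive case}\label{app}

We complete the proof of Lemma \ref{coercive}. Here $d=2$, $-2\KLT<g<0$, $\ell=\ell_0$ and $\|Y+Z\|_\Op\le1$. We write $k$ for $k(y-x_1)$. We first show that, for every $\varepsilon\in(0,1)$ and $\ell_0$ small depending on $\varepsilon$,
\begin{equation}\label{localLT}
\KLT\int k|z|^4\le(1+C\varepsilon)\int k|\nabla z|^2+C_\varepsilon\int k|z|^2 ,
\end{equation}
where $C$ is an absolute constant.

Choose a power of two $B$ with $AB^{-r}\le\varepsilon$. Put $z_1=P_{\le B}z$ and $z_2=z-z_1$. We have $z=P_{\le L}(Y+Z)-P_{\le L}Y$, so \eqref{B2} and the Pauli principle give
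\[
\|z_2\|_\Op\le1+\varepsilon,\qquad\|z_1\|_{L^\infty}\lesssim B\|z\|_\Op\le C_\varepsilon .
\]
By \eqref{slow}, $\int k(|z_1|^2+|\nabla z_1|^2)\le C_\varepsilon\int k|z|^2$, and hence also $\int k|z_1|^4\le C_\varepsilon\int k|z|^2$. It therefore suffices to prove \eqref{localLT} for $z_2$.

Choose $\vartheta\in C_c^\infty(\R)$ with $0\le\vartheta\le1$ and $0<\int\vartheta^2\le(1+\varepsilon)\int\vartheta^4$. For $y'\in\R$, the operator $\vartheta(x_1-y')z_2$ has norm at most $1+\varepsilon$. So \eqref{LT} gives
\[
\KLT\int\vartheta^4|z_2|^4\le(1+\varepsilon)^2\int|\nabla(\vartheta z_2)|^2\le(1+\varepsilon)^3\int\vartheta^2|\nabla z_2|^2+C_\varepsilon\int(\vartheta')^2|z_2|^2 ,
\]
where $\vartheta$ and $\vartheta'$ are evaluated at $x_1-y'$. We multiply by $k(y-y')$ and integrate in $y'$. Since $|k'|\lesssim\ell_0k$, for small $\ell_0$ the values $k(y-y')$ and $k(y-x_1)$ agree up to a factor $1+\varepsilon$ whenever $x_1-y'\in\operatorname{supp}\vartheta$. Division by $\int\vartheta^4$ proves \eqref{localLT}.

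Finally, $w^2\le(1+\varepsilon)|z|^4+C_\varepsilon(|z|^2+\tilde\sigma_0^2)$, so
\[
\phi\ge\Big(1-(1+C\varepsilon)\frac{|g|}{2\KLT}\Big)\int k|\nabla z|^2+(\mu-C_\varepsilon)\int k\big(|z|^2+\tilde\sigma_0^2\big).
\]
We choose $\varepsilon$ so that the first coefficient is positive, then $\ell_0$, and then $\mu\ge C_\varepsilon+1$. A second use of \eqref{localLT} controls $\int k|z|^4$, and we conclude that $\phi\gtrsim\int k\,e_L^+$.\qed

\end{document}
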